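\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\centerline{\Large\bf The classification of linearizable evolution}
\vskip 0.2cm
\centerline{\Large\bf equations and their superposition rules}
\vskip 0.75cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An evolution equation is {\it linearizable}, or {\it C-integrable}, if a B\"acklund transformation relates it to a linear one. We classify, locally and up to contact transformations, all linearizable analytic scalar equations $u_t=F(t,x,u,\ldots,\partial_x^nu)$ of every order $n\geq2$. No restriction is placed on the form of $F$ or on the order of the transformation, which may change the space variable. Each such equation is, in a unique way, the quotient of a linear equation, extended by at most three quadratic potentials, by a Lie algebra of dimension at most three. There are exactly 5 families for $n=2$, 21 for $n=3$, 4 for each even $n\geq4$, and 20 for each odd $n\geq5$. It follows that linearizability is decidable for rational $F$. The same list describes the evolution equations with a standard or mixed superposition rule. As an application, we show that the Schwarzian Korteweg--de Vries equation has no such rule.
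\end{abstract}

\noindent{\bf Keywords:} B\"acklund transformation; C-integrability; evolution equation; Lie system; Schwarzian KdV equation; superposition rule

\vskip 0.2cm
\noindent{\bf MSC classification:} 37K35 (primary); 34A26, 35A30 and 35Q53 (secondary)

\section{Introduction}

The Lie--Scheffers theorem of 1893 determines which ordinary differential equations allow one to build the general solution out of particular ones \cite{LS,CGM07}. For a single first-order equation the answer is rigid. Up to a change of the unknown, only Riccati equations have a {\it superposition rule}, and a Riccati equation is the quotient of a linear system by scalings. The theory has since been extended to {\it mixed} rules, which use solutions of other equations \cite{GL13}, and geometric structures have been employed to compute the rules. In particular, Cari\~nena, Grabowski, de Lucas and Sard\'on \cite{CGLS} derived standard and mixed rules for Schwarzian equations from Dirac structures, and applied them to the Schwarzian Korteweg--de Vries (SKdV) equation.

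That application concerns traveling waves, which form a finite-dimensional family. The known Lie--Scheffers theorem for PDEs also deals with finite-dimensional solution spaces \cite{CGM07}. It is natural to ask which evolution equations allow {\it arbitrary} solutions to be combined. Rules of the form $w=\Phi(u,v)$ were studied by Jones and Ames \cite{JA67} and by Goard and Broadbridge \cite{GB97}. This form misses the Burgers equation, for which the new solution is found from two known ones by solving an ordinary differential equation.

We shall see that the question is equivalent to a classical one: which equations can be transformed into linear equations? Calogero called them {\it C-integrable} \cite{Ca91}. Invertible point and contact linearizations were characterized by Kumei and Bluman \cite{KB82}. For non-invertible transformations there is no a priori bound on the order or on the number of auxiliary variables, and most of what is known comes from lists of equations with higher symmetries. Such lists exist for second-order equations \cite{Sv85a}, for equations $u_t=\partial_x^nu+\cdots$ with $n\leq5$ \cite{Sv85b,MS12}, and for homogeneous polynomial equations \cite{SW98}. Svinolupov and Sokolov constructed linearizable equations as quotients of linear ones by symmetry groups \cite{SS92}, and criteria for third-order equations appear in \cite{BG16}. To our knowledge, no complete classification was available in any order $n\geq3$.

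We give one in all orders. Take a linear equation and adjoin the potentials of $s$ quadratic conservation laws whose densities involve derivatives up to order $p$. Then pass to the quotient by an $r$-dimensional Lie algebra of point symmetries. If
\[
s+p\leq r+2,
\]
the result is a scalar evolution equation. Our main result (Theorems \ref{Main} and \ref{List}) states that every linearizable equation arises in this way from essentially unique data, and lists the possible data. If the transformation is required to preserve $x$, at most five families remain (Theorem \ref{Five}). The equations in the list are also exactly those with a superposition rule (Theorem \ref{Super}). Thus they play for evolution equations the r\^ole that Riccati equations play on the line.

We work with coverings in the sense of Krasil'shchik and Vinogradov \cite{KV89}. Several of our tools have precedents. The module of contact forms and the integrability of its torsion are familiar in control theory \cite{AMP95}. The polynomial $(\xi+\eta)^n-\xi^n-\eta^n$ is basic to the symbolic method \cite{SW98}. Popovych and Sergyeyev proved that local conservation laws of linear evolution equations are at most quadratic \cite{PS10}, and Theorem \ref{Quad} extends this to arbitrary coverings. The inequality above is related to Cartan's study of underdetermined ordinary differential equations \cite{Ca14}. Obstructions to B\"acklund transformations of a different kind were obtained by Igonin and Manno \cite{Ig06,IM18}.

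The paper is organized as follows. Section 2 sets up the notions we need. In Section 3 some examples lead us to the definition of a model. Section 4 describes the coverings of linear equations, and Section 5 contains the classification. Transformations preserving $x$ are treated in Section 6 and superposition rules in Section 7. Section 8 is devoted to the SKdV equation. Section 9 states what remains open.

\section{Jet systems, coverings, and contact forms}

All objects are complex analytic and all statements are local. Domains are connected, and we shrink them finitely many times without comment, for instance to avoid the zeros and poles of given functions. An {\it evolution equation} is a scalar equation
\[
E:\qquad u_t=F(t,x,u_0,\ldots,u_n),\qquad u_j=\partial_x^ju,\qquad n\geq2,\qquad F_{u_n}\neq0 .
\]
All transformations leave $t$ unchanged.

\begin{definition}
A {\it jet system of rank $m$} is a domain $\cM$ with coordinates $t,x,y^1,\ldots,y^d$ and $v^i_j$ ($1\leq i\leq m$, $j\geq0$), of which only finitely many are restricted, endowed with commuting vector fields $D,D_t$ such that
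\[
Dx=D_tt=1,\qquad Dt=D_tx=0,\qquad Dv^i_j=v^i_{j+1}.
\]
Each function on $\cM$ depends on finitely many coordinates. An {\it extension} of $\cM$ is a jet system projecting onto $\cM$, obtained by adding finitely many coordinates $y$.
\end{definition}

Let $K$ be the field of meromorphic functions on $\cM$, and let $\cD=K[D]$ be the ring of differential operators. For an operator $P$, we write $D_t(P)$ for the result of differentiating its coefficients and $P^*$ for its formal adjoint. Let $\Omega$ be the $K$-space of {\it contact forms}, i.e., one-forms annihilating $D$ and $D_t$. It is spanned by the forms
\[
\delta g=dg-(Dg)dx-(D_tg)dt .
\]
We identify $\Omega$ with the space of one-forms modulo $dt$ and $dx$, so that $\delta$ is the exterior differential at fixed $t$ and $x$. A function $g$ is {\it basic} if $\delta g=0$, and an operator is basic if its coefficients are.

The fields $D,D_t$ act by Lie derivatives and commute with $\delta$. This makes $\Omega$ a finitely generated left $\cD$-module of rank $m$. The ring $\cD$ is a left and right principal ideal domain. Hence submodules of free modules are free, and $\Omega$ is the direct sum of a free module and its torsion submodule, which has finite dimension over $K$.

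A function $z$ with $Dz\neq0$ is a {\it space variable}. Replacing $x,D,D_t$ with
\[
z,\qquad D_z=(Dz)^{-1}D,\qquad D_t^z=D_t-(D_tz)D_z
\]
changes neither $\cD$ nor the module $\Omega$.

A {\it solution of $E$ on $\cM$} is a pair $(z,u)$, where $z$ is a space variable, such that the functions $u_j=D_z^ju$ satisfy $D^z_tu=F(t,z,u_0,\ldots,u_n)$ and the form $\theta=\delta u-u_1\delta z$ is not torsion. As $D_z^j\theta=\delta u_j-u_{j+1}\delta z$, the last condition means that $t,z,u_0,u_1,\ldots$ are functionally independent. We have
\begin{equation}\label{theta}
\delta\theta=\delta z\wedge D_z\theta,\qquad D_t\theta=M_E\theta,\qquad M_E=\sum_{j=0}^nF_{u_j}D_z^j+(D_tz)D_z .
\end{equation}

\begin{proposition}\label{Coord}
If $(z,u)$ is a solution of $E$ on $\cM$, then $z$ and the $u_j$ can be taken as the coordinates $x$ and $v^1_j$.
\end{proposition}
\begin{proof}
Call {\it level} of a function the largest $j$ such that it depends on some $v^i_j$. Let $\nu_0$ exceed the levels of $z$, $Dz$, $u$ and all $Dy^k$. If $g$ has level at most $\nu$ and $\nu\geq\nu_0$, then
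\begin{equation}\label{level}
D_zg=\frac1{Dz}\sum_i\frac{\partial g}{\partial v^i_\nu}\,v^i_{\nu+1}+(\text{terms of level}\leq\nu).
\end{equation}
Let $u_l$ be the first $u_j$ of level greater than $\nu_0$. Its level is $\nu=\nu_0+1$, and we may suppose that it depends on $v^1_\nu$. Complete $t,z,u_0,\ldots,u_{l-1}$ to a system of coordinates of level at most $\nu_0$. By (\ref{level}), adding $u_l,v^2_\nu,\ldots,v^m_\nu$ and all their $D_z$-derivatives gives coordinates on $\cM$.
\end{proof}

Thus a jet system of rank one carrying a solution of $E$ has coordinates $(t,z,y,u_j)$. It is called a {\it covering} of $E$, and its fibre dimension is $\dim_K\Omega/\cD\theta$.

\begin{definition}
A {\it B\"acklund transformation} between two evolution equations is a jet system of rank one carrying a solution of each. It {\it preserves $x$} if the two space variables coincide. An equation is {\it linearizable} if it has a B\"acklund transformation to a linear equation $\psi_t=L\psi$ with coefficients depending on $t$ and $x$.
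\end{definition}

This includes contact transformations, differential substitutions in either direction, potentials, reciprocal transformations and, by taking fibre products, all their compositions.

A jet system of rank one is {\it reduced} if $\Omega$ has no torsion, so that $\Omega=\cD e$ for some $e$. Then $Dg=0$ implies that $g$ is a function of $t$. The {\it order} of $Pe$ is $\ord P$, and $\Omega_j$ denotes the space of forms of order at most $j$.

The {\it symbol} of a non-zero two-form $\sum_{i<j}c_{ij}D^ie\wedge D^je$ is the top homogeneous part of the polynomial $\sum c_{ij}(\xi^i\eta^j-\xi^j\eta^i)$. The operator $D$ multiplies symbols by $\xi+\eta$, so it is injective on two-forms.

Write $D_te=Me$. If $\omega=Pe\neq0$ and $D_t\omega=M'\omega$, then $D_t(P)+PM=M'P$. Hence on a reduced covering of $E$ the operators $M$, $M'$ and $M_E$ all have order $n$ and the same leading coefficient, which we denote by $f$. It follows that $D_t$ multiplies symbols by $f(\xi^n+\eta^n)$.

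A $K$-linear functional $Y$ on $\Omega$ is the same thing as a vector field annihilating $t$ and $x$, and we write $Yg=Y(\delta g)$. We call a functional {\it horizontal} if it commutes with $D$ and $D_t$. On a reduced system, a horizontal combination of $K$-independent horizontal functionals has constant coefficients. So horizontal functionals that are independent over $\mathbb C$ are independent over $K$.

\begin{proposition}\label{Red}
{\rm(a)} A jet system of rank one is foliated by reduced ones. A generic leaf of a covering of $E$ is a covering of $E$, and a generic leaf of an extension of a reduced system $\cM$ is an extension of $\cM$.

{\rm(b)} Let $\cM$ be reduced, and let $\mathcal N$ be a finite-dimensional $K$-space on which $D$ and $D_t$ act, commuting and obeying the Leibniz rule. On some reduced extension of $\cM$, the dual of $\mathcal N$ has a horizontal basis.
\end{proposition}
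\begin{proof}
(a) Let $\tau$ be a column of forms giving a basis of the torsion submodule, so that $D\tau=C\tau$ for a matrix $C$. Modulo the ideal generated by $\tau$ we have $D\delta\tau=C\delta\tau$. These are two-forms over a free module of rank one, where $D$ raises the degree of the symbol. Hence $\delta\tau$ lies in that ideal. By the Frobenius theorem, the torsion is spanned by some $\delta I_1,\ldots,\delta I_k$.

The torsion is stable under $D$ and $D_t$, so $DI$ and $D_tI$ are functions of $t,x,I$. As $[D,D_t]=0$, we can choose $I$ with $DI=D_tI=0$. The forms $\delta I$ are independent modulo any torsion-free submodule. They can therefore be used to replace some of the fibre coordinates over $E$, or over $\cM$, by the functions $I$. The module of a generic level set of $I$ is cyclic of rank one, hence free.

(b) The conditions on a horizontal basis form a compatible linear system $Dy=Ay$, $D_ty=By$ for an invertible matrix $y$. Adjoin the entries of $y$ as coordinates and apply (a).
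\end{proof}

An operator $N\neq0$ is {\it compatible} with $L$ if $D_t(N)+NL\in\cD N$. Then $D_t$ acts on $\cD/\cD N$ by $P\mapsto D_t(P)+PL$. Part (b) gives, on a reduced extension, a {\it fundamental system} for
\begin{equation}\label{fund}
N\varphi=0,\qquad D_t\varphi=L\varphi,
\end{equation}
i.e., $\ord N$ solutions with non-zero Wronskian. Every solution of $N\varphi=0$ is a combination of these whose coefficients are functions of $t$.

\section{On the necessity of quadratic potentials}

The Burgers equation $u_t=u_{xx}+2uu_x$ is the quotient of the heat equation by $\psi\partial_\psi$, through the invariant $u=\psi_x/\psi$. Other examples need a second ingredient. If $\psi_t=\psi_{xxx}$, the potential defined by $q_x=\psi^2$, $q_t=2\psi\psi_{xx}-\psi_x^2$ satisfies
\begin{equation}\label{threequarters}
q_t=q_{xxx}-\frac34\frac{q_{xx}^2}{q_x}.
\end{equation}
The scale invariant $v=\psi/\sqrt{2q}$ then satisfies the Calogero--Degasperis--Ibragimov--Shabat equation
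\[
v_t=v_{xxx}+3v^2v_{xx}+9vv_x^2+3v^4v_x
\]
(see \cite{Ca91,MS12}). This suggests combining the two operations.

Consider a linear equation $\psi_t=L\psi$ and $s\geq0$ conservation laws $D_tQ_k=DJ_k$ with densities
\[
Q_k=\sum_{j=0}^pc_{kj}\psi_j^2+h_k\psi,\qquad c_{kj},\ h_k\ \text{basic}.
\]
Here some $c_{kp}$ is non-zero, and we set $p=0$ if $s=0$. The variational derivative of $Q_k$ is
\[
\varphi_k=H_k\psi+h_k,\qquad H_k=2\sum_j(-D)^jc_{kj}D^j .
\]
Suppose that $H_1,\ldots,H_s$ are linearly independent over the functions of $t$. The jet system $\cG$ with coordinates $t,x,q_k,\psi_j$, where $Dq_k=Q_k$ and $D_tq_k=J_k$, will be called a {\it quadratic covering of type $(s,p)$}.

\begin{proposition}\label{Filt}
A quadratic covering is reduced, $\delta\psi$ has order $s$, and
\begin{equation}\label{filt}
\Omega_{s+l-1}=\langle\delta q_1,\ldots,\delta q_s,\delta\psi_0,\ldots,\delta\psi_{l-1}\rangle\qquad\text{for all }l\geq p.
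\end{equation}
\end{proposition}
\begin{proof}
Integration by parts gives forms $\omega_k\equiv\delta q_k$ modulo $\cD\delta\psi$ with $D\omega_k=\varphi_k\delta\psi$. If there is torsion, the proof of Proposition \ref{Red} provides a non-zero form $\sum\gamma_k\omega_k+C\delta\psi$ annihilated by $D$. This forces $D\gamma_k=0$, $C=0$ and $\sum\gamma_k\varphi_k=0$. The Wronskian of the $\varphi_k$ then vanishes. Since they depend only on $t,x,\psi_j$, they are dependent over the functions of $t$, a contradiction.

The order of $\delta\psi$ is $\dim\Omega/\cD\delta\psi=s$. As $D\delta q_k=\delta Q_k\in\Omega_{s+p}$, we have $\delta q_k\in\Omega_{s+p-1}$. Now (\ref{filt}) follows by counting dimensions.
\end{proof}

\begin{definition}
A {\it model} is a quadratic covering $\cG$ of type $(s,p)$ together with an $r$-dimensional Lie algebra $\g$ of vector fields, such that $s+p\leq r+2$ and every non-zero element of $\g$ has the form $\widehat X=X-aD$, where $X$ is horizontal and
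\[
X\psi=(aD+b)\psi+b_0,\qquad a,b,b_0\ \text{basic},\qquad aD+b\neq0 .
\]
Two models are {\it equivalent} if there is a local isomorphism between them which preserves $t$ and the span of $D,D_t$, matches the Lie algebras, and satisfies $x'=x'(t,x)$, $\psi'=g_1(t,x)\psi+g_0(t,x)$.
\end{definition}

Thus $\widehat X$ is a lift to $\cG$ of the point symmetry $-a\partial_x+(b\psi+b_0)\partial_\psi$.

\begin{theorem}\label{Quot}
For every model there is a solution $(z,u)$ on $\cG$ of an evolution equation $E$ of order $\ord L$ such that the invariants of $\g$ are the functions of $t,z,u_j$. The equation $E$ is unique up to a contact transformation.
\end{theorem}

We call $E$ the {\it quotient} of the model. It is linearizable by construction.

\begin{proof}
The annihilator of $\g$ in $\Omega$ is a submodule of codimension $r$. So it equals $\cD\theta$ for a form $\theta$ of order $r$.

Put $l=r+2-s\geq p$, and let $V$ be the space with coordinates $t,x,q_k,\psi_0,\ldots,\psi_l$. The algebra $\g$ acts on $V$. Indeed, $\widehat X\psi_j$ depends only on $t,x,\psi_0,\ldots,\psi_j$, and the identity $D\widehat Xq_k=\widehat XQ_k-a_xQ_k$ shows that $\delta(\widehat Xq_k)\in\Omega_{s+p-1}$.

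Fix $t$, so that $V$ has dimension $r+4$. By (\ref{filt}), $\Omega_{r+1}$ is spanned by the contact forms defined on $V$, and is therefore preserved by $\g$. Its subsystem annihilating $\g$ is $\mathcal I=\langle\theta,D\theta\rangle$. Thus $\mathcal I$ descends to the four-dimensional space of $\g$-orbits.

If $\omega\in\mathcal I$ and $d\omega\equiv0$ modulo $\mathcal I$, contraction with $D$ gives $D\omega\in\mathcal I$, so $\omega\in K\theta$. A Pfaffian system of rank two in dimension four has a non-zero derived system. Hence the derived system of $\mathcal I$ is $K\theta$, and it is not integrable because $D\theta\notin K\theta$. By Engel's theorem \cite[Ch.~II, \S5]{BCG}, with $t$ as a parameter, there are invariants $z,u,u_1,u_2$ with
\[
\mathcal I=\langle du-u_1dz,\ du_1-u_2dz\rangle,\qquad K\theta=K(du-u_1dz).
\]

We have $Dz\neq0$ since $\cG$ is reduced, and then $u_1=D_zu$. The elements of $\g$ preserve the span of $D,D_t$ and annihilate $t,z$, so they commute with $D_z$ and $D^z_t$. Hence all $u_j$ and $D_t^zu$ are invariants. Conversely, for an invariant $g$ the contact form $dg-(D_zg)dz-(D_t^zg)dt$ lies in $\cD\theta$, so $g$ is a function of $t,z,u_j$. Taking $g=D^z_tu$ gives $E$, which has the order of $M$, hence of $L$. Two choices of $(z,u)$ have proportional forms $\theta$, so they differ by a contact transformation.
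\end{proof}

\subsection{Example}

Let $\psi_t=\psi_3$. For $q_x=\psi_1^2$, $q_t=2\psi_1\psi_3-\psi_2^2$ and $\g=0$, we can take $z=\psi_1$ and $u=q-2\psi\psi_1+x\psi_1^2$. Then $u_{zz}=2x$, and the quotient is
\[
u_t=-4\,u_{zzz}^{-2}.
\]
For $q_x=\psi_2^2$, $q_t=2\psi_2\psi_4-\psi_3^2$ and $\g=\langle\partial_x\rangle$, we can take $z=\psi_2/\sqrt{\psi_1}$ and $u=q-\frac43\psi_1\psi_2+z^2\psi$. Then $u_{zz}=2\psi$, and the quotient is
\[
u_t=\frac{z^4}4-\frac94\left(\frac{zu_{zz}-u_z}{u_{zzz}}\right)^2 .
\]

\section{Coverings of linear equations}

Throughout this section $\cM$ is a reduced covering of an evolution equation of order $n$, with a chosen space variable $x$. A function $\psi$ is {\it linear} if $\delta\psi\neq0$ and $D_t\psi=L\psi$ for a basic operator $L$.

\begin{proposition}\label{Closed}
If $0\neq\omega\in\Omega$ and $D_t\omega=L\omega$ with $L$ basic, then $\omega=\delta\psi$ for a linear function $\psi$.
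\end{proposition}
\begin{proof}
We have $D_t\delta\omega=L\delta\omega$. If $\delta\omega\neq0$, comparing symbols gives $\xi^n+\eta^n=(\xi+\eta)^n$, which is false for $n\geq2$. So $\omega=\delta\psi$, and $g=D_t\psi-L\psi$ is basic. Subtract from $\psi$ a basic solution of $\psi_t-L\psi=g$. One exists by the Cauchy--Kovalevskaya theorem in the variable $x$.
\end{proof}

If linear functions exist, we choose the domain and $\psi$ so that $\delta\psi$ has the least possible order. Such a $\psi$ is called {\it primitive}. We embed $\Omega=\cD e$ in $K((D^{-1}))e$, where $K((D^{-1}))$ is the skew field of formal pseudodifferential operators, and set $D_t(Pe)=(D_t(P)+PM)e$.

\begin{proposition}\label{Prim}
Let $\psi$ be primitive and $D_t\psi=L\psi$.

{\rm(a)} If $T$ is a basic pseudodifferential operator and $T\delta\psi\in\Omega$, then $T$ is a differential operator.

{\rm(b)} If $D_t\varphi=L'\varphi$ with $L'$ basic, then $\varphi=H\psi+h$, where $H\in\cD$ and $h$ are basic.
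\end{proposition}
\begin{proof}
(a) The forms $T\delta\psi\in\Omega$ with $T$ basic make up a module $\Lambda$ over the basic differential operators, and $\Lambda$ is stable under $D_t$. The leading coefficients of any two of its elements have a basic ratio. By Euclidean division, $\Lambda$ is generated by an element $\lambda$ of least order. Then $D_t\lambda=L''\lambda$ with $L''$ basic, so $\lambda$ is the differential of a linear function by Proposition \ref{Closed}. By primitivity, $\delta\psi$ has the same order as $\lambda$ and also generates $\Lambda$.

(b) We may assume $\delta\varphi\neq0$. Write $\delta\varphi=T\delta\psi$ with $T=\sum_jc_jD^j\in K((D^{-1}))$. Then $D_t(T)=L'T-TL$, and $L,L'$ have the same leading term $fD^n$. The coefficient of $D^{j+n-1}$ gives
\begin{equation}\label{rec}
nf\,Dc_j+\alpha_jc_j=D_tc_{j+n-1}+\beta_j .
\end{equation}
Here $\alpha_j$ is basic, and $\beta_j$ is a combination, with basic coefficients, of the $c_i$ with $i>j$ and their $D$-derivatives. If all those $c_i$ are basic, then $(nfD+\alpha_j)\delta c_j=0$, so $c_j$ is basic. By descending induction $T$ is basic, and (a) applies.
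\end{proof}

\begin{proposition}\label{Desc}
Let $\psi$ be primitive and let $N$ be compatible with a basic operator $L'$. Suppose that $N\varphi=0$, $D_t\varphi=L'\varphi$ has no non-zero basic solution. Then this system has a fundamental system $\varphi_i=H_i\psi+h_i$ on $\cM$ itself, with $H_i$ and $h_i$ basic.
\end{proposition}
\begin{proof}
Take a fundamental system $\varphi_i$ on a reduced extension $\cM'$, and let $\chi$ be primitive on $\cM'$. Up to basic functions, $\psi=A\chi$ and $\varphi_i=B_i\chi$, with $A\neq0$ and $B_i$ basic.

Let $Y$ be a horizontal functional on $\Omega(\cM')$ vanishing on $\Omega(\cM)$, with values in a further reduced extension. Then $A(Y\chi)=Y\psi=0$, so $Y\chi$ is basic. Hence $Y\varphi_i=B_iY\chi$ is basic. It solves the given system, since $Y$ annihilates the coefficients of $N$. Therefore $Y\varphi_i=0$.

By Proposition \ref{Red}(b), such functionals span the annihilator of $\Omega(\cM)$. So the $\varphi_i$ are functions on $\cM$, and Proposition \ref{Prim}(b) applies.
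\end{proof}

\begin{theorem}\label{Quad}
If $\psi$ is primitive, then $\cM$ is a quadratic covering of $\psi_t=L\psi$. If $n$ is even, then $s=0$.
\end{theorem}
\begin{proof}
Write $\delta\psi=Se$ and $s=\ord S$. Taking adjoints in $D_t(S)+SM=LS$ shows that $S^*$ is compatible with $-L^*$. By Lagrange's identity, $S^*\varphi=0$ if and only if $\varphi\,\delta\psi=D\omega$ for some $\omega\in\Omega_{s-1}$. No such $\varphi\neq0$ is basic, for then $\omega=D^{-1}\varphi\,\delta\psi$ would contradict Proposition \ref{Prim}(a).

Proposition \ref{Desc} now gives a fundamental system $\varphi_k=H_k\psi+h_k$ and forms $\omega_k\in\Omega_{s-1}$ with
\[
D\omega_k=\varphi_k\delta\psi,\qquad D_t\varphi_k=-L^*\varphi_k,\qquad k=1,\ldots,s.
\]
The $H_k$ are independent over the functions of $t$, because $\ker S^*$ has no non-zero basic element. If $s>0$, then $-L^*$ has leading coefficient $f$, so $n$ is odd.

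The $\omega_k$ are independent over $K$. Otherwise, take a shortest relation $\sum\gamma_k\omega_k=0$ with one coefficient equal to $1$. Applying $D$ and comparing orders gives $\sum(D\gamma_k)\omega_k=0$ and $\sum\gamma_k\varphi_k=0$. Then $D\gamma_k=0$ and the Wronskian vanishes, a contradiction. So the $\omega_k$ form a basis of $\Omega/\cD\delta\psi$.

Split $H_k=H_k^++H_k^-$ into its self-adjoint and skew-adjoint parts. Write $H_k^+=2\sum(-D)^jc_{kj}D^j$, and put $Q_k=\sum c_{kj}\psi_j^2+h_k\psi$. Integration by parts gives $\omega_k'\equiv\omega_k$ modulo $\cD\delta\psi$ with
\[
D\omega_k'=\delta Q_k+(H_k^-\psi)\delta\psi,\qquad\text{whence}\qquad D\delta\omega_k'=(H_k^-\delta\psi)\wedge\delta\psi .
\]
If $H_k^-\neq0$, its order $d$ is odd. The symbol of the last two-form is then a non-zero multiple of $(\xi\eta)^s(\xi^d-\eta^d)$, which is not divisible by $\xi+\eta$. Hence $H_k^-=0$, and $\delta\omega_k'=0$ because $D$ is injective on two-forms.

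Thus $\omega_k'=\delta q_k$, and adding a basic function to $q_k$ we get $Dq_k=Q_k$. The functions $t,x,q_k,\psi_j$ are coordinates on $\cM$. Finally, the variational derivative of $D_tQ_k$ is $D_t\varphi_k+L^*\varphi_k=0$, so $D_tQ_k=DJ_k$ for a differential polynomial $J_k$. The difference $D_tq_k-J_k$ is a function of $t$, which we absorb in $J_k$.
\end{proof}

\begin{note}\label{Lead}
On a quadratic covering, all $H_k$ satisfy (\ref{rec}) with $L'=-L^*$. For $j=2p$ this is a homogeneous first-order equation in $x$. Hence $c_{kp}=\gamma_k(t)c(t,x)$ for a common function $c$. In particular, $p=0$ implies $s\leq1$.

If $p=1$ and $n\geq4$, the equations (\ref{rec}) with $j=2$ and $j=0$ contain no $t$-derivative. They determine a self-adjoint operator of order at most two up to two functions of $t$, so $s\leq2$.
\end{note}

\section{The classification of linearizable equations}

\begin{theorem}\label{Main}
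Every linearizable evolution equation is the quotient of a model. Two models have contact equivalent quotients if and only if they are equivalent.

If there is a linearization preserving $x$, the model can be chosen with $z=x$, and then $s+p\leq r+1$.
\end{theorem}
\begin{proof}
Among the reduced coverings of $E$ having a space variable $x$ and a linear function, choose one, $\cM$, of least fibre dimension $r$. For the last assertion, consider only those with $x=z$. Let $\psi$ be primitive, with $D_t\psi=L\psi$.

We measure levels in the coordinates $(t,z,y,u_j)$. Let $\chi$ be any linear function. By (\ref{level}), with the r\^oles of $x$ and $z$ exchanged, there is $\nu$ such that $D^j\chi$ has level $\nu+j$ for all large $j$. A vector field $Z$ annihilating $t$ and $\cD\theta$ satisfies $Zu_j=u_{j+1}Zz$. Therefore, for large $j$,
\begin{equation}\label{raise}
\operatorname{level}(ZD^j\chi)\leq\nu+j+1,\quad\text{with equality if and only if }Zz\neq0 .
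\end{equation}

{\it Step 1: $\Omega=\cD\theta+\cD\delta\chi$ for every linear function $\chi$.} Call the right-hand side $\Sigma$. A functional $Z$ vanishing on $\Sigma$ annihilates all $D^j\chi$, so $Zz=0$ by (\ref{raise}). Hence $\delta z\in\Sigma$, and $\Sigma$ is spanned by $\delta z$, the $\delta u_j$ and the $\delta D^j\chi$.

The submodule $\Sigma$ is stable under $D_t$. So the functions $g$ with $\delta g\in\Sigma$ are the functions on a covering of $E$, whose fibre coordinates can be chosen among $x$ and the $D^j\chi$. This covering is reduced, carries $x$ and $\chi$, and has fibre dimension $\dim\Sigma/\cD\theta$. By minimality, $\Sigma=\Omega$.

{\it Step 2: the Lie algebra.} By Step 1, $\Omega/\cD\theta\simeq\cD/\cD N$, where $N$ is the monic operator of order $r$ with $N\delta\psi\in\cD\theta$. It is compatible with $L$.

Suppose that (\ref{fund}) has a basic solution $\varphi\neq0$. The linear equation satisfied by $\psi/\varphi$ has no term of order zero, so $\chi=D(\psi/\varphi)$ is linear. Also $N=N'\circ D\circ\varphi^{-1}$ with $\ord N'=r-1$. Then $N'\delta\chi\in\cD\theta$, contrary to Step 1.

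Proposition \ref{Desc} thus gives a fundamental system $B_i\psi+b_{0i}$, $i=1,\ldots,r$, where the $B_i$ are basic and independent over $\mathbb C$. It defines a horizontal basis $X_i$ of the dual of $\Omega/\cD\theta$, with
\[
X_i\psi_j=D^j(B_i\psi+b_{0i}).
\]
For large $j$ this function has level $\nu+j+\ord B_i$. By (\ref{raise}), $B_i=a_iD+b_i$.

Put $\widehat X_i=X_i-a_iD$. Then $\widehat X_i\psi_j$ has level at most $\nu+j$, so $\widehat X_iz=0$ by (\ref{raise}), and $\widehat X_iu_j=0$. Thus the $\widehat X_i$ form a frame along the fibres of $\cM\to E$. They commute with $D_z$ and $D_t^z$, since they preserve the span of these fields and annihilate $t,z$. So do their brackets, which are therefore combinations of the $\widehat X_i$ with constant coefficients. We obtain a Lie algebra $\g$ whose invariants are the functions of $t,z,u_j$.

{\it Step 3: the inequality.} By Theorem \ref{Quad}, $\cM$ is a quadratic covering of some type $(s,p)$. Put $m=s+p$. Suppose that $m\geq r+3$, or that $z=x$ and $m\geq r+2$. In both cases $s\geq1$ and $\theta\in\Omega_r\subset\Omega_{m-2}$.

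Let $\partial=\partial/\partial\psi_p$ and $A=[\partial,D]$. By (\ref{filt}), $\partial$ annihilates $\Omega_{m-1}$. For $\omega\in\Omega_{m-2}$ it follows that $\omega(A)=(D\omega)(\partial)=0$. Now $\delta\theta=\delta z\wedge D_z\theta$ vanishes on the pair $(\partial,A)$, because either $D_z\theta\in\Omega_{m-2}$ or $\delta z=0$. Hence $\theta([\partial,A])=0$. By Note \ref{Lead},
\[
[\partial,A]=2\sum_kc_{kp}\frac{\partial}{\partial q_k}=2c\,Z,\qquad Z=\sum_k\gamma_k(t)\frac{\partial}{\partial q_k}\neq0 .
\]
The field $Z$ commutes with $D$ and annihilates $\theta$ and $\delta\psi$. By Step 1 it annihilates $\Omega$, which is absurd. So $(\cM,\g)$ is a model with quotient $E$, and the last assertion holds.

{\it Step 4: uniqueness.} Equivalent models clearly have contact equivalent quotients. Conversely, let $(\cG,\g)$ and $(\cG',\g')$ have the same quotient $E$. Let $\cM$ now be a reduced leaf of their fibre product over $E$. It is an extension of both, and $\Omega(\cM)$ is spanned by $\Omega(\cG)$ and $\Omega(\cG')$.

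Comparing leading coefficients in (\ref{theta}) for the two linear equations gives
\begin{equation}\label{sep}
f(t,x)=f'(t,x')(Dx')^{-n}.
\end{equation}
So $Dx'$ is a function of $t,x,x'$, and $\delta x'$ is torsion. Hence $x'$ is basic, and we may take $x'=x$.

Let $Y$ be a horizontal functional on $\Omega(\cM)$ vanishing on $\Omega(\cG)$. As in the proof of Proposition \ref{Desc}, $Y\psi'$ is basic. Since $Y$ annihilates $\cD\theta$, it agrees on $\Omega(\cG')$ with an element of $\g'$. That element has $aD+b=0$, so it is zero, and $Y=0$. Thus $\cM=\cG$, and likewise $\cM=\cG'$. Both Lie algebras consist of the fields tangent to the fibres over $E$ that commute with $D_z$ and $D_t^z$, so they coincide.

Finally, the function $\psi$ of a quadratic covering is primitive. Otherwise $\delta\psi=Se=B\delta\chi$, with $\chi$ primitive and $B$ basic of positive order. A basic $\varphi\neq0$ with $B^*\varphi=0$ would satisfy $S^*\varphi=0$. But $\ker S^*$ is spanned by the $\varphi_k$ over the functions of $t$, and the $H_k$ are independent. So $\psi$ and $\psi'$ are both primitive, and $\psi'=g_1\psi+g_0$ by Proposition \ref{Prim}(b).
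\end{proof}

An equivalence multiplies $\ker S^*$ by a basic function, so it preserves $s$ and $p$. We group the linearizable equations into {\it families} according to $(s,p)$ and the normal form of $\g$.

\begin{theorem}\label{List}
Up to equivalence, the point symmetries in a model are those of one row of the table below. If $\partial_x\in\g$, the coefficients of $L$ depend only on $t$. For even $n$ we have $(s,p)=(0,0)$.
\begin{center}
\begin{tabular}{lcl}
\hline
$\g$ & $r$ & $(s,p)$ for odd $n$\\
\hline
$0$ & $0$ & $(0,0),\ (1,0),\ (1,1)$\\
$\langle\psi\partial_\psi\rangle$ & $1$ & $(0,0),\ (1,0),\ (1,1),\ (2,1),\ (1,2)$\\
$\langle\partial_x\rangle$ & $1$ & $(0,0),\ (1,0),\ (1,1),\ (2,1),\ (1,2)$\\
$\langle\psi\partial_\psi,\partial_x\rangle$ & $2$ & the five above, $(2,2),\ (1,3)$; also $(3,1)$ if $n=3$\\
Heisenberg & $3$ & none (this row requires $n=2$)\\
\hline
\end{tabular}
\end{center}
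The Heisenberg algebra is spanned by $\psi\partial_\psi$, $\partial_x$ and a Galilean boost. All these cases occur. Hence the linearizable equations form exactly $5$ disjoint families for $n=2$, $21$ for $n=3$, $4$ for each even $n\geq4$, and $20$ for each odd $n\geq5$.
\end{theorem}
\begin{proof}
The map $\widehat X\mapsto B=aD+b$ identifies $\g$, up to the sign of the bracket, with a subalgebra of the Lie algebra $\mathfrak a$ of basic operators of order at most one with $\partial_t(B)=[L,B]$. By an equivalence we may take $L=D^n+l_{n-2}D^{n-2}+\cdots+l_0$. The coefficient of $D^n$ then gives $a=a(t)$.

For $n\geq3$ we find $b=b(t)$ and $a'D+b'=-a\,\partial_x(L)$, so $\dim\mathfrak a\leq2$. For $n=2$ we find
\[
b=\tfrac12a'x+\beta(t),\qquad \tfrac12a''x+\beta'=-a\,\partial_xl_0 ,
\]
so $\dim\mathfrak a\leq3$. In this case $[B_1,B_2]=(a_1a_2'-a_2a_1')/2$, which is non-zero when $a_1,a_2$ are independent. For every $n$, the elements of $\mathfrak a$ with $a=0$ are the constants. It follows that $\g$ has an element with $B=1$ whenever $r\geq2$.

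If such an element exists, a shift of $\psi$ turns it into $\psi\partial_\psi$. Its bracket with any other element has $B=0$ and so vanishes, which gives $b_0=0$ throughout $\g$. An element with $a\neq0$ is straightened to $\partial_x$ by a change $x'=x'(t,x)$, $\psi'=g_1\psi+g_0$, with $g_0=0$ if $b_0=0$. The equation then has coefficients independent of $x$. A possible inhomogeneous term is removed by adding a function of $t$ to $\psi$. If $r=3$, then $\g$ is all of $\mathfrak a$. This gives the first column.

The restrictions on $(s,p)$ follow from $s+p\leq r+2$, Theorem \ref{Quad} and Note \ref{Lead}.

For existence take $L=D^n$. When $n$ is odd, the densities $\psi_j^2$ are conserved and realize all the types except $(3,1)$. For $n=3$ that type is realized by $\psi^2$, $\psi_1^2$ and $x\psi^2-3t\psi_1^2$. The scaling lifts by adding $2\sum q_k\partial_{q_k}$. The translation lifts unchanged, except in type $(3,1)$, where one adds $q_1\partial_{q_3}$. The families are disjoint by Theorem \ref{Main}.
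\end{proof}

The definition of linearizability allows transformations of unbounded order. The classification removes this difficulty.

\begin{corollary}
There is an algorithm deciding whether $u_t=F$ is linearizable, for $F$ a rational function with rational coefficients.
\end{corollary}
\begin{proof}
By Theorems \ref{Quot}, \ref{Main} and \ref{List}, $E$ is linearizable if and only if it has a solution $(z,u)$, depending only on $t,x,q_k,\psi_0,\ldots,\psi_5$, on a quadratic covering of one of the listed types. For each type this is a finite system of algebraic PDEs and inequations for $z$, $u$ and the coefficients of $L,Q_k,J_k$. Seidenberg's elimination decides whether such a system has a solution in a differential field \cite{Se56}. If it does, it has one in meromorphic functions on some domain \cite{Se58}.
\end{proof}

\section{Transformations preserving the space variable}

\begin{theorem}\label{Five}
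An evolution equation has a linearization preserving $x$ if and only if, after a change $u\mapsto U(t,x,u)$, it is obtained from a linear equation $\psi_t=L\psi$ by one of the following substitutions:
\[
\begin{array}{lll}
(1)\quad u=\psi; & & (2)\quad u=\psi_x/\psi;\\[1mm]
(3)\quad u=q,\ \ q_x=\psi^2; & & (4)\quad u=q/\psi^2,\ \ q_x=\psi^2;\\[1mm]
\multicolumn{3}{l}{(5)\quad u=q/\psi^2,\ \ q_x=c_1(t,x)\psi_x^2+c_0(t,x)\psi^2,\ \ c_1\neq0 .}
\end{array}
\]
In {\rm(3)--(5)} the order $n$ is odd, $q_x$ is a conserved density, and $q_t$ is its homogeneous quadratic flux. If $F_{u_n}$ depends only on $t$ and $x$, every linearizable equation is of this form.
\end{theorem}
\begin{proof}
Take a model with $z=x$. Since $\widehat Xz=-a=0$, the algebra $\g$ is $0$ or $\langle\psi\partial_\psi\rangle$. From $s+p\leq r+1$ and Note \ref{Lead}, the type is $(0,0)$, $(1,0)$ or, when $r=1$, $(1,1)$. The form $\theta=\delta u$ has order $r$.

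Let $r=0$. If $s=0$, then $u$ is a function of $t,x,\psi$, which gives (1). If $s=1$, then $u$ is a function of $t,x,q$ by (\ref{filt}), where $Dq=c\psi^2+h\psi$. The function $2c\psi+h$ is linear, hence so is $(2c\psi+h)/(2\sqrt c)$. Taking the latter as the new $\psi$, and adding a basic function to $q$, we get (3).

Let $r=1$, with $X\psi=\psi$. If $s=0$, then $u$ is an invariant function of $t,x,\psi,\psi_1$, which gives (2). If $s=1$, then $D(2q-Xq)=h\psi$, so $D^{-1}h\,\delta\psi\in\Omega$. Proposition \ref{Prim}(a) gives $h=0$. Adding a function of $t$ to $q$, we get $Xq=2q$. By (\ref{filt}), $u$ is an invariant function of $t,x,q,\psi$. This gives (5) if $p=1$, and (4) after rescaling $\psi$ if $p=0$.

Conversely, in each case $u$ is an invariant of a model and $0\neq\delta u\in\Omega_r$. So $\delta u$ generates the annihilator of $\g$, and the quotient can be written with $z=x$.

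For the last assertion, take any reduced linearization. As in (\ref{sep}), we have $f(t,x)=F_{u_n}(t,z)(Dz)^{-n}$. So $z$ is basic, and it can be used as the space variable of the linear equation.
\end{proof}

In even order, therefore, only linear equations and the Burgers analogues of \cite{Sv85b} remain. For $n=3$, the five families should be compared with equations (2.19)--(2.23) in the list of \cite{MS12}.

\section{Standard and mixed superposition rules}

Let $u^1,\ldots,u^m$ be arbitrary solutions of evolution equations $E_1,\ldots,E_m$. Consider an ordinary differential equation
\begin{equation}\label{rule}
w_k=\Phi(t,x,w_0,\ldots,w_{k-1};[u^1],\ldots,[u^m]),
\end{equation}
where $[u]$ stands for finitely many $x$-derivatives of $u$. Suppose that it is compatible with an evolution equation $E$ for $w$. It then produces a $k$-parameter family of solutions of $E$ out of the $u^i$. The case $k=0$ includes the rules of \cite{JA67,GB97}.

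If $\Phi$ involves only one of the $u^i$, then (\ref{rule}) is a B\"acklund transformation. We regard it as a superposition rule when at least two of them occur. The following definition also allows the solutions to be evaluated at different points.

\begin{definition}
A {\it mixed superposition rule} for $E$ is a jet system of rank $m$ carrying a solution $(z_0,w)$ of $E$ and solutions $(z_i,u^i)$ of evolution equations $E_i$, with contact forms $\theta^0,\ldots,\theta^m$, subject to two conditions. First, $\theta^1,\ldots,\theta^m$ are independent over $\cD$. Second, in the resulting relation
\begin{equation}\label{rel}
P\theta^0=A_1\theta^1+\cdots+A_m\theta^m,\qquad P\neq0,
\end{equation}
at least two of the $A_i$ are non-zero. The rule is {\it standard} if all $E_i$ equal $E$, and it {\it preserves $x$} if all $z_i$ coincide.
\end{definition}

The first condition says that the $u^i$ can be chosen freely. For (\ref{rule}), the jet system has coordinates $t,x,w_0,\ldots,w_{k-1},u^i_j$, and (\ref{rel}) is the linearization of (\ref{rule}).

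\begin{theorem}\label{Super}
The following conditions on an evolution equation $E$ are equivalent:
\begin{enumerate}
\item[\rm(a)] $E$ has a mixed superposition rule;
\item[\rm(b)] $E$ has a standard superposition rule with $m=2$;
\item[\rm(c)] $E$ belongs to one of the families of Theorem \ref{List}.
\end{enumerate}
For rules preserving $x$, the same holds with the families of Theorem \ref{Five}.
\end{theorem}
\begin{proof}
(c)$\Rightarrow$(b). Take two copies $\psi^1,\psi^2$ of the linear equation of the model, put $\psi^0=(\psi^1+\psi^2)/2$, and adjoin the potentials of all three. This jet system of rank two has three projections onto $\cG$, hence carries three solutions of $E$. Each $\theta^i$ is dependent on $\delta\psi^i$ over $\cD$, and any two of the $\delta\psi^i$ are independent. So any two of the $\theta^i$ are independent, as required.

(b)$\Rightarrow$(a) is clear.

(a)$\Rightarrow$(c). Suppose that $A_1,A_2\neq0$, and use $x=z_2$ as the space variable. Write $D_t\theta^i=M_i\theta^i$ as in (\ref{theta}). The relations among $\theta^0,\ldots,\theta^m$ form a free module of rank one, stable under $D_t$. Taking (\ref{rel}) to be its generator, we find $N\in\cD$ with
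\begin{equation}\label{inter}
D_t(P)+PM_0=NP,\qquad D_t(A_2)+A_2M_2=NA_2 .
\end{equation}

We now freeze $u^m,\ldots,u^2$, one at a time. By Proposition \ref{Coord}, $t,z_m$ and the $u^m_j$ are among the coordinates. The Cauchy--Kovalevskaya theorem provides an analytic solution $g(t,z)$ of $E_m$ with any prescribed generic finite jet. The equations $u^m_j=\partial_z^jg(t,z_m)$ define a jet system of rank $m-1$ on which $\theta^m=0$.

For a generic choice, the identities (\ref{rel}) and (\ref{inter}) restrict to this system, and their non-zero coefficients remain non-zero. The same holds for the finitely many identities expressing that $\Omega/\sum_{i\geq1}\cD\theta^i$ is torsion. So $\theta^1,\ldots,\theta^{m-1}$ remain independent, and we can continue.

We arrive at a system of rank one on which $P\theta^0=A_1\theta^1$ is not torsion. It is a covering of $E$, and we pass to a reduced leaf. The operator $M_2$ has become basic, since it is the linearization of $E_2$ at a fixed solution. Write $A_2=\mu B$, with $\mu\in K$ and $B$ monic, and put $\omega=\mu^{-1}P\theta^0\neq0$. By (\ref{inter}),
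\[
D_t(B)+BM_2=N_0B,\qquad D_t\omega=N_0\omega,\qquad N_0=\mu^{-1}(N\circ\mu-D_t\mu).
\]

So $B$ is compatible with $M_2$, and we adjoin a fundamental system for $B\varphi=0$, $D_t\varphi=M_2\varphi$. If one of its members is not basic, it is a linear function. If all of them are basic, then $B$ is basic, hence so is $N_0$, and Proposition \ref{Closed} applied to $\omega$ gives a linear function. In both cases $E$ is linearizable, and Theorem \ref{Main} applies.

Both constructions preserve $x$ when their data do.
\end{proof}

\subsection{Example}

For the Burgers equation, the rule obtained from $\psi^0=(\psi^1+\psi^2)/2$ is the vanishing of the Wronskian of $\psi^0,\psi^1,\psi^2$. In terms of two known solutions $u,v$, it reads
\[
\begin{vmatrix}1&u&u_x+u^2\\ 1&v&v_x+v^2\\ 1&w&w_x+w^2\end{vmatrix}=0 .
\]
This is a Riccati equation for $w$. For (\ref{threequarters}), the rule is the quadrature
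\[
2\sqrt{w_x}=\sqrt{u_x}+\sqrt{v_x}.
\]

\section{Superposition rules and the Schwarzian KdV equation}

\begin{corollary}\label{NoGo}
If an equation $u_t=u_n+G(t,x,u_0,\ldots,u_{n-2})$ is linearizable, or has a mixed superposition rule, then $G$ is affine in $u_0,\ldots,u_{n-2}$.
\end{corollary}
\begin{proof}
By Theorems \ref{Super} and \ref{Five}, the equation belongs to one of the five families. Write $\delta\psi=W\delta u$, where $W$ is a pseudodifferential operator with leading coefficient $\rho$. Then $D_t(W)+WM_E=LW$, with $L=D^n+l_{n-1}D^{n-1}+\cdots$. As $M_E$ has no term of order $n-1$, the subleading coefficients give $nD\rho+l_{n-1}\rho=0$. So $\rho$ is basic.

In families (2), (4) and (5), the scaling fixes $u$ and multiplies $\psi$. Hence $X\rho=\rho$, and $\rho$ is not basic. In family (3) we have $\psi^2=DU$ for a function $U(t,x,u)$, so $\rho=U_u/(2\psi)$ is not basic either. In family (1) we have $\psi=U(t,x,u)$ with $U_u=\rho$ basic, so the equation is affine.
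\end{proof}

This covers the KdV, modified KdV, Sawada--Kotera and Kuramoto--Sivashinsky equations, and all non-affine equations $u_t=u_{xx}+G(t,x,u)$. For the absence of B\"acklund transformations between the KdV equation and $u_t=u_{xxx}$, compare \cite{Ig06}.

\begin{corollary}
The SKdV equation
\[
\Phi_t=\Phi_x\{\Phi,x\}=\Phi_{xxx}-\frac32\frac{\Phi_{xx}^2}{\Phi_x}
\]
has no standard or mixed superposition rule.
\end{corollary}
\begin{proof}
The Schwarzian derivative $u=\{\Phi,x\}$ satisfies $u_t=u_{xxx}+3uu_x$. So every covering of the SKdV equation is a covering of the KdV equation. A superposition rule would make the SKdV equation linearizable by Theorem \ref{Super}, and the KdV equation with it, contrary to Corollary \ref{NoGo}.
\end{proof}

Thus the superposition of traveling waves in \cite{CGLS} has no counterpart for arbitrary solutions. A compatible relation (\ref{rule}) for the SKdV equation can involve only one freely chosen solution. This is consistent with Bianchi's permutability formula, whose ingredients are already linked by B\"acklund transformations. Note that replacing the coefficient $3/2$ with $3/4$ gives equation (\ref{threequarters}), which does have a rule.

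\section{Conclusions and Outlook}

We have classified the linearizable scalar evolution equations of all orders. Each is determined by a linear equation, at most three quadratic conservation laws, and a Lie algebra of dimension at most three, and these data are unique. The same equations are the only ones with a superposition rule.

Our results are local and complex analytic, and we have not treated real forms or singular points. The proofs use in an essential way that there is one unknown and one space variable. For systems, larger Lie algebras must appear, as the matrix Burgers equation shows. It would be interesting to know whether quadratic potentials and quotients still suffice there. Another natural problem is to obtain a list of the same kind for the equations related to the SKdV equation by B\"acklund transformations.

\end{document}
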